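\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{A mesh-, horizon- and kernel-robust preconditioner for nonlocal diffusion on anisotropic simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct a preconditioner for linear finite element discretizations of volume-constrained nonlocal diffusion that needs no quasi-uniformity, shape regularity or mesh hierarchy. We define an explicit diagonally dominant matrix $L_h$ and prove that the stiffness matrix satisfies $A_h\preceq L_h\preceq C\Lambda^2\theta A_h$ for every horizon. Here $\Lambda$ is a maximum angle constant, and $\theta$ measures the degeneracy of the kernel at the mesh scale. A sparsified Cholesky factorization of $L_h$ then gives a preconditioner with linear application cost. For the integrable kernels treated by Lu, Nie, Zhang and Zhang, $\theta$ is bounded, and elements smaller than the horizon need no angle condition. The factor $\theta$ is also bounded uniformly over all radial kernels in dimension at least two, including the fractional Laplacian, and over all even nonnegative kernels that are piecewise constant on convex cells no finer than the mesh. Finally, we show that neither factor can be improved by any other diagonally dominant matrix.
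\end{abstract}

\section{Introduction}

Nonlocal models replace derivatives by integrals over a neighborhood whose radius $\delta$ is called the horizon. They include peridynamics \cite{silling} and volume-constrained diffusion \cite{dglz}, and they contain the fractional Laplacian as a limiting case \cite{dg}. Their solutions can have layers or jumps along the boundary. It is therefore natural to use strongly graded meshes with thin elements, some much shorter and some much longer than the horizon.

The resulting linear systems are ill-conditioned, and several solvers have been analyzed. Multigrid methods and $\tau$-preconditioners are available for structured discretizations \cite{chendeng,tau}, and Schwarz methods are studied in \cite{schwarz}. For the fractional Laplacian, uniform multilevel methods are known on shape-regular bisection hierarchies \cite{bnwx,fmp,fhmp}. The closest work is that of Lu, Nie, Zhang and Zhang \cite[Theorem 2.2]{lnzz}. They prove that $G_h+\beta\delta^2D_h^{-1}$, a Poisson solver plus a scaled inverse lumped mass matrix, is robust in the mesh size $h$ and in $\delta$. Their theorem requires a quasi-uniform shape-regular mesh, a horizon $\delta\le\delta_0$, and an integrable kernel bounded below near the origin. Some restrictions of this kind are necessary for their preconditioner: Section \ref{sec6.3} shows that it loses robustness both on general meshes and for general kernels.

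To go beyond them, we compare the stiffness matrix with a graph Laplacian on the mesh vertices. For an integrable kernel $\gamma_\delta$, the edge between the vertices $x_i$ and $x_j$, with patches $\omega_i$ and $\omega_j$, has a weight comparable to
\begin{equation}\label{1.1}
\min\Bigl\{1,\frac{\delta^2}{|x_i-x_j|^2}\Bigr\}
\int_{\omega_i}\int_{\omega_j}\gamma_\delta(x,y)\,dy\,dx .
\end{equation}
The reduction of finite element matrices to graph Laplacians is due, for local problems, to Boman, Hendrickson and Vavasis \cite{bhv}; see also \cite{acst}. Those arguments compare element matrices one at a time. In the nonlocal setting, one interaction may cross arbitrarily many thin elements, and the matrix of an element pair may be nearly singular. We instead recover each nodal value from two interior points of an element and apply the pointwise inequalities of Haj{\l}asz \cite{haj96,haj99}. The solvers for the graph Laplacian are taken from \cite{lps,ks}.

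Our contributions are the following.
\begin{itemize}
\item[(i)] We prove $A_h\preceq L_h\preceq C\Lambda^2\theta A_h$ for an explicit diagonally dominant $L_h$, on every conforming simplicial mesh and for every horizon.
\item[(ii)] For the kernels of \cite{lnzz}, this gives a uniform preconditioner with linear application cost. The only mesh hypothesis is a maximum angle condition on the elements larger than the horizon. There is no mesh hypothesis if $h\le\delta$ or $d=1$.
\item[(iii)] The bound is independent of the kernel in two classes: all radial kernels for $d\ge2$, integrable or not, and all cell-averaged kernels whose cells are convex and no finer than the mesh, however anisotropic.
\item[(iv)] We prove that each of the factors $\Lambda^2$ and $\theta$ is optimal among diagonally dominant matrices.
\end{itemize}
Section \ref{sec2} defines the preconditioner and states the main theorem. The continuous and discrete estimates are in Sections \ref{sec3} and \ref{sec4}, and they are combined in Section \ref{sec5}. Section \ref{sec6} contains the lower bounds, and Section \ref{sec7} states what remains open.

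\section{Nonlocal finite element formulation and robust preconditioner}\label{sec2}

\subsection{Nonlocal diffusion problem}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz polyhedral domain. Write $B(x,t)$ for open balls, and set
\begin{equation*}
d_\Omega(x)=\dist(x,\partial\Omega),\qquad
c_\Omega=\inf_{p\in\partial\Omega,\ t>0}\frac{|B(p,t)\setminus\Omega|}{|B(p,t)|}.
\end{equation*}
Then $c_\Omega>0$, and $c_\Omega\ge1/2$ if $\Omega$ is convex. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Inhomogeneous volume data affect only the load vector, so we omit them.

A \emph{kernel} is a nonzero, nonnegative, even Borel measure $\nu$ on $\R^d\setminus\{0\}$ with
\begin{equation}\label{2.1}
\int\min\{1,|z|^2\}\,\nu(dz)<\infty .
\end{equation}
Its bilinear form and Fourier symbol are
\begin{equation}\label{2.2}
\begin{aligned}
a(u,v)&=\int\!\!\int_{\R^d}\bigl(u(x+z)-u(x)\bigr)\bigl(v(x+z)-v(x)\bigr)\,dx\,\nu(dz),\\
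\psi(\xi)&=2\int\bigl(1-\cos(\xi\cdot z)\bigr)\,\nu(dz).
\end{aligned}
\end{equation}
With the unitary Fourier transform, $a(u,u)=\int\psi|\widehat u|^2\,d\xi$.

The setting of \cite{lnzz} is the special case
\begin{equation}\label{2.3}
\nu(dz)=\gamma_\delta(0,z)\,dz,\qquad
\gamma_\delta(x,y)=\delta^{-(d+2)}\rho\Bigl(\frac{y-x}{\delta}\Bigr),
\end{equation}
where $\rho\ge0$ is even, integrable and supported in the unit ball. In addition, \cite{lnzz} assumes that
\begin{equation}\label{2.4}
\|\rho\|_{L^1}\le M_\rho,\qquad \rho\ge\rho_*>0\ \text{ a.e. in }B(0,r_*),\qquad 0<r_*\le1 .
\end{equation}
The matrix in \cite{lnzz} is assembled from the averages $\rho^{\rm av}$ of $\rho$ over a partition into cells. This function satisfies \eqref{2.4} with $r_*/2$ in place of $r_*$ \cite[Proposition 4.1]{lnzz}. Hence every statement below about \eqref{2.4} covers that matrix.

\subsection{Finite element discretization}

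Let $\mathcal T_h$ be any conforming mesh of $\overline\Omega$ by closed simplices. Set $h_T=\operatorname{diam}T$ and $h=\max_Th_T$. The vertices, including those on $\partial\Omega$, are denoted by $x_i$, their hat functions by $\phi_i$, and their patches by $\omega_i=\operatorname{supp}\phi_i$. We write $i\in T$ if $x_i$ is a vertex of $T$.

Let $V_h^0$ be the span of the $N_h$ interior hat functions, and let $(A_h)_{ij}=a(\phi_j,\phi_i)$ be the stiffness matrix on $V_h^0$. We identify $u\in V_h^0$ with its vector $U$ of nodal values, and put $U_i=0$ at boundary vertices.

For a simplex $T$, define
\begin{equation}\label{2.5}
\Lambda(T)=\max\bigl\{|\xi|:\ \xi\in\R^d,\ |\xi\cdot(x_i-x_j)|\le|x_i-x_j|\ \text{ for all }i,j\in T\bigr\}\ge1 .
\end{equation}
A bound on $\Lambda(T)$ is the maximum angle condition \cite{ba}, in a form going back to Jamet \cite{jamet}. An interval has $\Lambda(T)=1$, and a triangle with largest angle $\alpha$ has $\Lambda(T)=1/\cos(\alpha/2)$. A simplex with $d$ mutually orthogonal edges has $\Lambda(T)\le\sqrt d$, whatever its aspect ratio. In general $\Lambda(T)$ is at most $h_T$ divided by the diameter of the inscribed ball, so it is bounded on shape-regular meshes.

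The preconditioner has one parameter $\eta\in[0,h]$, a length below which the shape of the elements is ignored. We set
\begin{equation}\label{2.6}
r(z)=\max\{|z|,\eta\},\qquad s(z)=\min\{r(z),h\},
\end{equation}
and define
\begin{equation}\label{2.7}
\Lambda_\eta=\max\bigl(\{1\}\cup\{\Lambda(T):h_T>\eta\}\bigr),\qquad
\theta_\eta=\sup_{\xi\ne0}\frac1{\psi(\xi)}\int\min\{1,s(z)^2|\xi|^2\}\,\nu(dz).
\end{equation}
Thus $\theta_\eta$ compares the kernel with an isotropic one whose interactions have length at most $h$. We take $\eta=\min\{h,\delta\}$ for the kernels \eqref{2.3}, in which case $\Lambda_\eta=\Lambda_\delta$. For nonintegrable kernels we take $\eta=0$.

\subsection{Robust preconditioner}

Assume that $\theta_\eta<\infty$. For distinct vertices, define the edge weights
\begin{equation}\label{2.8}
w_{ij}=\int|\omega_i\cap(\omega_j-z)|\,\min\Bigl\{1,\frac{r(z)^2}{|x_i-x_j|^2}\Bigr\}\,\nu(dz).
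\end{equation}
For interior vertices, define the boundary weights
\begin{equation}\label{2.9}
k_i=\int_\Omega\phi_i(x)^2\,\nu(E_x)\,dx,\qquad
E_x=\{z:\ x+z\notin\Omega\ \text{ or }\ d_\Omega(x)\le|z|\le h\}.
\end{equation}
The $w_{ij}$ are finite by \eqref{2.1} if $\eta=0$. If $\eta>0$, they are finite because $\theta_\eta<\infty$ forces $\nu$ to be finite. The $k_i$ are finite because $\phi_i/d_\Omega$ is bounded and $|z|\ge d_\Omega(x)$ on $E_x$.

The symmetric $N_h\times N_h$ matrix $L_h$ is given by
\begin{equation}\label{2.10}
U^TL_hU=16\Lambda_\eta^2\sum_{i\ne j}w_{ij}(U_i-U_j)^2+4(d+1)\sum_ik_iU_i^2 ,
\end{equation}
where the first sum is over all ordered pairs of distinct vertices. It is diagonally dominant with nonpositive off-diagonal entries, and it couples only vertices whose patches interact through $\nu$.

We write $X\preceq Y$ if $Y-X$ is positive semidefinite. The preconditioner is any approximate inverse of $L_h$.

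\begin{assumption}[Graph solver]\label{ass}
The matrix $B_h$ is symmetric, and $c_GL_h^{-1}\preceq B_h\preceq C_GL_h^{-1}$ with absolute constants $c_G,C_G>0$.
\end{assumption}

This assumption can always be met with $O(N_h)$ operations per application. Lee, Peng and Spielman \cite{lps} prove that every positive definite diagonally dominant $n\times n$ matrix with nonpositive off-diagonal entries is spectrally equivalent, with absolute constants, to a matrix with a Cholesky factor having $O(n)$ nonzero entries. The factor is computable in polynomial time. Alternatively, one may add a ground vertex and apply \cite[Theorem 1.1]{ks} to the resulting Laplacian. If it has $m$ nonzero entries, this gives $c_G=2/3$ and $C_G=2$ with high probability, at expected setup and application cost $O(m\log^3N_h)$.

\begin{theorem}[mesh, horizon and kernel robustness]\label{main}
Let $\nu$ be a kernel, let $\mathcal T_h$ be a conforming simplicial mesh, and let $\eta\in[0,h]$ satisfy $\theta_\eta<\infty$. Then
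\begin{equation}\label{2.11}
A_h\preceq L_h\preceq C\Lambda_\eta^2\theta_\eta A_h ,
\end{equation}
where $C$ depends only on $d$ and $c_\Omega$. Under Assumption \ref{ass},
\begin{equation}\label{2.12}
\sigma\bigl(B_h^{1/2}A_hB_h^{1/2}\bigr)\subset\Bigl[\frac{c_G}{C\Lambda_\eta^2\theta_\eta},\ C_G\Bigr].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold, and let $\kappa$ be the condition number of $B_h^{1/2}A_hB_h^{1/2}$. In {\rm(a)--(c)}, let $\nu$ have the form \eqref{2.3} with any $\delta>0$, and take $\eta=\min\{h,\delta\}$. The following bounds hold on every conforming simplicial mesh, with $C=C(d,c_\Omega)$.
\begin{itemize}
\item[\rm(a)] If \eqref{2.4} holds, then $\kappa\le C\Lambda_\delta^2M_\rho/(\rho_*r_*^{d+2})$.
\item[\rm(b)] Suppose that $\rho$ is a nonnegative combination of indicators of convex cells, each containing a ball of radius $q_*$. Then $\kappa\le C\Lambda_\delta^2\max\{1,\eta/(q_*\delta)\}^2$. In particular, $\kappa\le C$ whenever $h\le q_*\delta$.
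\item[\rm(c)] For arbitrary $\rho$, there is $C_\rho$ such that $\kappa\le C\Lambda_\delta^2\max\{1,C_\rho\eta^2/\delta^2\}$.
\item[\rm(d)] Suppose that $d\ge2$ and $\nu$ is rotation invariant, or that $d=1$ and $\nu$ has a density nonincreasing in $|z|$. With $\eta=0$, we have $\kappa\le C\Lambda_0^2$.
\end{itemize}
\end{corollary}

Part (a) contains the whole setting of \cite[Theorem 2.2]{lnzz}. Part (b) applies to the cell averages of any even nonnegative $\rho\in L^1$, without \eqref{2.4}. Part (d) includes the fractional Laplacian and its truncated and tempered versions, uniformly in all their parameters. Both results are proved in Section \ref{sec5}.

\begin{remark}
The weights are needed only up to a fixed factor, since all terms in \eqref{2.10} are nonnegative. For \eqref{2.3} with $\eta=\min\{h,\delta\}$, the weight \eqref{2.8} equals \eqref{1.1} if $\delta\le h$, and agrees with it up to a factor $9$ otherwise. On the other hand, building $L_h$ requires nonlocal integrals, which the preconditioner of \cite{lnzz} does not.
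\end{remark}

\section{Continuous estimates}\label{sec3}

We first bound $\theta_\eta$ and then derive pointwise inequalities at a given length scale. In Sections \ref{sec3}--\ref{sec5}, $C$ depends only on $d$ and $c_\Omega$, while $c_d$ and $C_d$ depend only on $d$.

\begin{proposition}\label{prop3.1}
In the four cases of Corollary \ref{cor}, $\theta_\eta$ is at most
\begin{equation*}
{\rm(a)}\ \frac{C_dM_\rho}{\rho_*r_*^{d+2}},\qquad
{\rm(b)}\ C_d\max\Bigl\{1,\frac{\eta}{q_*\delta}\Bigr\}^2,\qquad
{\rm(c)}\ \max\Bigl\{1,\frac{C_\rho\eta^2}{\delta^2}\Bigr\},\qquad
{\rm(d)}\ C_d .
\end{equation*}
\end{proposition}

\begin{proof}
Let $J(\zeta)$ be the mean of $\cos(\zeta\cdot z)$ over the unit ball. This function has a nondegenerate maximum at $0$, satisfies $|J|<1$ elsewhere, and tends to zero at infinity. Hence
\begin{equation}\label{3.1}
1-|J(\zeta)|\ge c_d\min\{1,|\zeta|^2\}.
\end{equation}
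For $d\ge2$, the same is true of the mean over the unit sphere.

In cases (a)--(c), put $\mu=\nu(\R^d)=\delta^{-2}\|\rho\|_{L^1}$. Since $s(z)=\eta$ for $|z|\le\delta$,
\begin{equation}\label{3.2}
\psi(\xi)\ge c\mu\min\{1,\ell^2|\xi|^2\}\ \text{ for all }\xi
\quad\Longrightarrow\quad
\theta_\eta\le c^{-1}\max\{1,\eta/\ell\}^2 .
\end{equation}

(a) By \eqref{2.4} and \eqref{3.1}, $\psi(\xi)\ge c_d\rho_*r_*^d\delta^{-2}\min\{1,r_*^2\delta^2|\xi|^2\}$. Now use \eqref{3.2}, $\mu\le M_\rho\delta^{-2}$ and $\eta\le\delta$.

(b) Let $Z\supset B(y,q_*)$ be a convex cell, and put $Z'=(Z+y)/2$. Then $Z'+B(0,q_*/2)\subset Z$. Thus $\mathbf 1_Z$ dominates the convolution of $\mathbf 1_{Z'}$ with the uniform probability density on $B(0,q_*/2)$, and
\begin{equation*}
\int_Z\bigl(1-\cos(\zeta\cdot z)\bigr)\,dz\ge 2^{-d}|Z|\bigl(1-|J(q_*\zeta/2)|\bigr).
\end{equation*}
Summing over the cells gives the hypothesis of \eqref{3.2} with $\ell=q_*\delta$ and $c=c_d$.

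(c) The function $\Psi(\zeta)=2\int(1-\cos(\zeta\cdot z))\rho(z)\,dz$ is positive for $\zeta\ne0$ and has a positive definite Hessian at $0$. It tends to $2\|\rho\|_{L^1}$ at infinity. Therefore $\Psi(\zeta)\ge\|\rho\|_{L^1}\min\{1,|\zeta|^2/C_\rho\}$ for some $C_\rho$. Since $\psi(\xi)=\delta^{-2}\Psi(\delta\xi)$, \eqref{3.2} applies.

(d) The kernel is a superposition of uniform probability measures on spheres if $d\ge2$, and on symmetric intervals if $d=1$. By \eqref{3.1}, such a measure of radius $t$ has symbol at least $c_d\min\{1,t^2|\xi|^2\}$. Moreover $s(z)\le|z|\le t$ on its support. Integrating over the superposition proves the bound.
\end{proof}

For $s>0$ and $u\in L^2(\R^d)$, define
\begin{equation*}
p_s(u)=\int_{\R^d}\min\{1,s^2|\xi|^2\}\,|\widehat u(\xi)|^2\,d\xi .
\end{equation*}
By \eqref{2.7} and Tonelli's theorem,
\begin{equation}\label{3.3}
\int p_{s(z)}(u)\,\nu(dz)\le\theta_\eta\,a(u,u).
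\end{equation}
For $|\xi|\ge1/h$ we have $2(1-\cos(\xi\cdot z))\le4\min\{1,s(z)^2|\xi|^2\}$. Hence $\theta_\eta\ge1/4$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2(\R^d)$. We use the inequality
\begin{equation}\label{3.4}
|v(x)-v(y)|\le C_d|x-y|\bigl(\mathcal M|\nabla v|(x)+\mathcal M|\nabla v|(y)\bigr),
\end{equation}
valid for all $v\in C^1(\R^d)$ and $x,y\in\R^d$; see \cite{haj96}. The next lemma adapts \eqref{3.4} and the pointwise Hardy inequality of \cite{haj99} to the scale $s$.

\begin{lemma}\label{lem3.2}
Let $u$ be continuous on $\R^d$ and vanish outside $\Omega$, and let $s>0$. There is a Borel function $g\ge0$ with $s^2\|g\|^2\le Cp_s(u)$ such that
\begin{align}
|u(x)-u(y)|&\le(s+|x-y|)\bigl(g(x)+g(y)\bigr)&&\text{for all }x,y\in\R^d,\label{3.5}\\
|u(x)|&\le(s+d_\Omega(x))\,g(x)&&\text{for all }x\in\Omega.\label{3.6}
\end{align}
\end{lemma}

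\begin{proof}
Define the smooth function $v$ by $\widehat v=\widehat u\,\mathbf 1_{\{|\xi|\le1/s\}}$. Then
\begin{equation}\label{3.7}
\|u-v\|^2+s^2\|\nabla v\|^2=p_s(u).
\end{equation}
Put $g_0=s^{-1}|u-v|+C_d\mathcal M|\nabla v|$. By \eqref{3.4}, inequality \eqref{3.5} holds with $g_0$ in place of $g$.

Let $x\in\Omega$, let $t=d_\Omega(x)$, and let $p$ be a nearest boundary point. The function $u$ vanishes on $B(p,t)\setminus\Omega$. This set fills at least the fraction $2^{-d}c_\Omega$ of $B(x,2t)$. Averaging \eqref{3.5} over $y$ in it gives
\begin{equation*}
|u(x)|\le(s+2t)\bigl(g_0(x)+2^dc_\Omega^{-1}\mathcal Mg_0(x)\bigr).
\end{equation*}
Thus $g=2(g_0+2^dc_\Omega^{-1}\mathcal Mg_0)$ satisfies \eqref{3.5} and \eqref{3.6}. Its norm is bounded by \eqref{3.7} and the $L^2$-boundedness of $\mathcal M$.
\end{proof}

\section{Discrete estimates}\label{sec4}

In this section and the next, $\eta$ is fixed and $\Lambda=\Lambda_\eta$. We first bound differences of a finite element function by differences of its nodal values, and then prove the converse bounds.

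\subsection{Interpolation estimates}

Let $I_h$ be the nodal interpolation operator using all vertices. The shape of the elements enters the proof only through the following lemma.

\begin{lemma}\label{lem4.1}
If $f$ is $1$-Lipschitz on $\R^d$ and the segment $[x,y]$ lies in $\overline\Omega$, then
\begin{equation*}
|I_hf(x)-I_hf(y)|\le\Lambda|x-y|+2\eta .
\end{equation*}
\end{lemma}

\begin{proof}
On an element with $h_T>\eta$, \eqref{2.5} gives $|\nabla I_hf|\le\Lambda$. This proves the claim if the segment meets no other element. Otherwise, let $p$ and $p'$ be its first and last points in the closed union of the elements with $h_T\le\eta$. On those elements $|I_hf-f|\le\eta$. Hence
\begin{equation*}
|I_hf(x)-I_hf(y)|\le\Lambda|x-p|+\bigl(|p-p'|+2\eta\bigr)+\Lambda|p'-y|\le\Lambda|x-y|+2\eta .\qedhere
\end{equation*}
\end{proof}

Fix $u\in V_h^0$. If $x$ and $x+z$ lie in the interiors of elements $T$ and $S$, define
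\begin{equation*}
Q(x,z)=\sum_{i\in T,\ j\in S,\ i\ne j}\min\Bigl\{1,\frac{r(z)^2}{|x_i-x_j|^2}\Bigr\}(U_i-U_j)^2 ,
\end{equation*}
and set $Q(x,z)=0$ otherwise. Define also $R(x,z)=\mathbf 1_{E_x}(z)\sum_i\phi_i(x)^2U_i^2$ for $x\in\Omega$, and $R(x,z)=0$ otherwise. By \eqref{2.8}--\eqref{2.10},
\begin{equation}\label{4.1}
U^TL_hU=\int\!\!\int_{\R^d}\bigl(16\Lambda^2Q(x,z)+4(d+1)R(x,z)\bigr)\,dx\,\nu(dz).
\end{equation}
For fixed $z$ and almost every $x$, neither $x$ nor $x+z$ lies on an element boundary. We consider only such points below.

\begin{lemma}\label{lem4.2}
For every $z\ne0$ and almost every $x$, with $y=x+z$,
\begin{equation}\label{4.2}
|u(x)-u(y)|^2\le16\Lambda^2Q(x,z)+2(d+1)\bigl(R(x,z)+R(y,-z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $x\in T$ and $y\in S$. Put $\tau=Q(x,z)^{1/2}$ and $r=r(z)$. Then
\begin{equation}\label{4.3}
|U_i-U_j|\le\tau\max\{1,|x_i-x_j|/r\}\qquad(i\in T,\ j\in S).
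\end{equation}
If $|z|>h$, then $|x_i-x_j|\le3r$. Since $u(x)-u(y)$ is a convex combination of the differences $U_i-U_j$, we obtain $|u(x)-u(y)|\le3\tau$.

If $|z|\le h$ and $[x,y]\subset\overline\Omega$, we use McShane's formula
\begin{equation*}
f(\zeta)=\min_{j\in S}\Bigl(U_j+\frac\tau r|\zeta-x_j|\Bigr).
\end{equation*}
This function is $(\tau/r)$-Lipschitz. It satisfies $f(x_j)\le U_j$ for $j\in S$ and, by \eqref{4.3}, $f(x_i)\ge U_i-\tau$ for $i\in T$. The hat functions are nonnegative, so Lemma \ref{lem4.1} gives
\begin{equation*}
u(x)-u(y)\le\tau+I_hf(x)-I_hf(y)\le\tau+\frac\tau r(\Lambda|z|+2\eta)\le4\Lambda\tau .
\end{equation*}
The same argument applies to $-u$.

In the remaining cases, either one of the points is outside $\Omega$, or $|z|\le h$ and the segment meets $\partial\Omega$. Then $z\in E_x$ if $x\in\Omega$, and $-z\in E_y$ if $y\in\Omega$. Now \eqref{4.2} follows from $|u(x)-u(y)|^2\le2u(x)^2+2u(y)^2$ and $u^2\le(d+1)\sum_i\phi_i^2U_i^2$.
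\end{proof}

\subsection{Estimates for nodal values}

Lemma \ref{lem3.2} cannot be applied directly at the vertices, because $g$ is controlled only in $L^2$. We therefore extrapolate from interior points. The constants in this step do not depend on the shape of the element.

\begin{lemma}\label{lem4.3}
Let $u\in V_h^0$, $s>0$ and $s\ge\eta$. There is a function $G\ge0$ on $\Omega$ with $s^2\|G\|^2\le Cp_s(u)$ such that the following holds. If $x$ and $y$ are interior points of elements $T$ and $S$, and $i\in T$, $j\in S$, then
\begin{align}
|U_i-U_j|&\le(3s+|x_i-x_j|)\bigl(G(x)+G(y)\bigr)&&\text{if }|x-y|\le s,\label{4.4}\\
|U_i-u(x)|&\le3s\,G(x)&&\text{if }h_T\le s,\label{4.5}\\
\sum_{l\in T}\phi_l(x)|U_l|&\le6\Lambda s\,G(x)&&\text{if }d_\Omega(x)\le s.\label{4.6}
\end{align}
\end{lemma}

\begin{proof}
Put $X_i=(x+x_i)/2\in T$ and $Y_j=(y+x_j)/2\in S$. Since $u$ is affine on each element,
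\begin{equation}\label{4.7}
U_i=2u(X_i)-u(x),\qquad U_j=2u(Y_j)-u(y).
\end{equation}
Take $g$ from Lemma \ref{lem3.2}, and define $G(x)=g(x)+\sum_{i\in T}g(X_i)$. The map $x\mapsto X_i$ sends $T$ into itself with Jacobian $2^{-d}$. Hence
\begin{equation*}
\|G\|_{L^2(T)}\le\bigl(1+(d+1)2^{d/2}\bigr)\|g\|_{L^2(T)},
\end{equation*}
which proves the norm bound.

If $|x-y|\le s$, then $2|X_i-Y_j|\le s+|x_i-x_j|$. By \eqref{4.7} and \eqref{3.5},
\begin{equation*}
|U_i-U_j|\le(3s+|x_i-x_j|)\bigl(g(X_i)+g(Y_j)\bigr)+2s\bigl(g(x)+g(y)\bigr).
\end{equation*}
This gives \eqref{4.4}. Estimate \eqref{4.5} follows in the same way from $U_i-u(x)=2(u(X_i)-u(x))$ and $2|X_i-x|\le s$.

For \eqref{4.6}, let $p$ be a boundary point nearest to $x$. Then $[x,p]\subset\overline\Omega$ and $|x-p|\le s$. Let $F\subset\partial\Omega$ be a mesh face containing $p$, and put $f=\dist(\cdot,F)$. This function is convex and $1$-Lipschitz, and $I_hf(p)=0$. Convexity gives
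\begin{equation*}
2d_\Omega(X_l)\le2f(X_l)\le f(x)+f(x_l)\le s+f(x_l)\qquad(l\in T).
\end{equation*}
By \eqref{4.7} and \eqref{3.6},
\begin{equation*}
|U_l|\le2\bigl(s+d_\Omega(X_l)\bigr)g(X_l)+2s\,g(x)\le\bigl(3s+f(x_l)\bigr)G(x).
\end{equation*}
Multiplying by $\phi_l(x)$ and summing, we bound the left side of \eqref{4.6} by $(3s+I_hf(x))G(x)$. Finally, Lemma \ref{lem4.1} gives $I_hf(x)\le\Lambda s+2\eta\le3\Lambda s$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Since $\theta_\eta<\infty$, the symbol is positive for $\xi\ne0$, so $A_h$ is positive definite. Let $u\in V_h^0$. We integrate \eqref{4.2} in $x$ and $z$. The two terms containing $R$ have the same integral, because $\nu$ is even. Comparison with \eqref{4.1} gives $A_h\preceq L_h$.

For the upper bound, fix $z\ne0$. Put $s=s(z)\ge\eta$ and $y=x+z$, and take $G$ from Lemma \ref{lem4.3}.

Suppose that $|z|\le h$. Then $s=r(z)\ge|z|$. Since $\min\{1,s/t\}(3s+t)\le4s$ for $t>0$, estimate \eqref{4.4} gives
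\begin{equation*}
Q(x,z)\le16(d+1)^2s^2\bigl(G(x)+G(y)\bigr)^2 .
\end{equation*}
If $z\in E_x$, then $d_\Omega(x)\le|z|\le s$. Thus \eqref{4.6} gives $R(x,z)\le36\Lambda^2s^2G(x)^2$.

Suppose next that $|z|>h$. Then $s=h$, and \eqref{4.5} gives
\begin{equation*}
Q(x,z)\le(d+1)^2\bigl(|u(x)-u(y)|+3sG(x)+3sG(y)\bigr)^2 .
\end{equation*}
If $z\in E_x$, then $y\notin\Omega$ and $u(y)=0$. Hence $R(x,z)\le\bigl(|u(x)-u(y)|+3sG(x)\bigr)^2$, again by \eqref{4.5}.

In both cases, integration in $x$ and the norm bound of Lemma \ref{lem4.3} yield
\begin{equation*}
\int_{\R^d}\bigl(\Lambda^2Q(x,z)+R(x,z)\bigr)\,dx
\le C\Lambda^2\bigl(\|u(\cdot+z)-u\|^2+p_{s(z)}(u)\bigr).
\end{equation*}
We integrate against $\nu$ and use \eqref{4.1}, \eqref{3.3} and $\theta_\eta\ge1/4$. This gives
\begin{equation*}
U^TL_hU\le C\Lambda^2(1+\theta_\eta)\,a(u,u)\le5C\Lambda^2\theta_\eta\,U^TA_hU ,
\end{equation*}
and \eqref{2.11} is proved.

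Assumption \ref{ass} is equivalent to $c_GB_h^{-1}\preceq L_h\preceq C_GB_h^{-1}$. Together with \eqref{2.11}, it places every quotient $U^TA_hU/U^TB_h^{-1}U$ in the interval in \eqref{2.12}. This proves the theorem. Corollary \ref{cor} follows from Proposition \ref{prop3.1}. \qed

\section{Examples and sharpness}\label{sec6}

One would like \eqref{2.11} to hold with a constant independent of both the mesh and the kernel. We show that no diagonally dominant matrix achieves this. In this section, $c$ and $C$ are positive absolute constants. Define
\begin{equation*}
\kappa_{\rm dd}(A_h)=\inf\{\kappa:\ A_h\preceq L\preceq\kappa A_h\ \text{ for some symmetric diagonally dominant }L\}.
\end{equation*}

Let $m\ge3$ be odd, let $U$ be a complex vector with $|U_k|=1$ at all interior vertices, and put $V_k=U_k^m$. Then $|V_k\pm V_l|\le m|U_k\pm U_l|$. The Hermitian form of any such $L$ is a nonnegative combination of the terms $|U_k\pm U_l|^2$ and $|U_k|^2$. Hence $V^*LV\le m^2U^*LU$, and
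\begin{equation}\label{6.1}
\kappa_{\rm dd}(A_h)\ge\frac{V^*A_hV}{m^2\,U^*A_hU}.
\end{equation}

\subsection{Mesh dependence}

The obstruction caused by a large angle in a single element matrix is known; see \cite{acst}. The following example concerns the assembled matrix.

\begin{proposition}\label{prop6.1}
Let $d=2$ and let $\rho$ be constant on the unit ball. There are convex domains, meshes and horizons with $\Lambda_\delta$ arbitrarily large and $\kappa_{\rm dd}(A_h)\ge\Lambda_\delta^2/10$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the rhombus spanned by $n(1,1/m)$ and $n(1,-1/m)$. Divide it into $n^2$ congruent rhombi, and cut each along its long diagonal. Every triangle is isosceles with base $2$ and height $1/m$. Thus $\Lambda_\delta^2=1+m^2$ for $\delta<2$.

Take $U_k=e^{it(x_k)_1}$, where $(x_k)_1$ is the first coordinate of $x_k$. On all but $O(n)$ triangles, the corresponding function satisfies
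\begin{equation*}
|\nabla u|^2=f(t):=\sin^2t+m^2(1-\cos t)^2 .
\end{equation*}
The vector $V$ is obtained by replacing $t$ by $mt$. For $t=\pi/m$, we have $f(mt)=4m^2$ and $f(t)\le(\pi^2+\pi^4/4)m^{-2}<35m^{-2}$.

As $\delta\to0$, the symbol converges pointwise to a fixed positive multiple of $|\xi|^2$, and is bounded by that limit. Hence $a(u,u)$ converges to the same multiple of $\|\nabla u\|^2$. We choose first $n$ large and then $\delta$ small. Then \eqref{6.1} gives $\kappa_{\rm dd}(A_h)\ge m^2/9\ge\Lambda_\delta^2/10$.
\end{proof}

In this example $\theta_\delta\le C$ by Proposition \ref{prop3.1}(a), so \eqref{2.11} is attained up to a constant.

\subsection{Kernel dependence}

\begin{proposition}\label{prop6.2}
Let $d=1$, so that $\Lambda_\eta=1$. There are uniform meshes and kernels \eqref{2.3} with $\theta_\eta$ finite and arbitrarily large, and with $\kappa_{\rm dd}(A_h)\ge c\,\theta_\eta$.
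\end{proposition}

\begin{proof}
Take $\Omega=(0,n)$ and $h=1$. Put $b=2m+1/2$ and $\varepsilon=1/m$, and let $\nu$ be the uniform probability measure on $\{z:\bigl||z|-b\bigr|\le\varepsilon\}$. With $\sinc t=t^{-1}\sin t$,
\begin{equation*}
\psi(\xi)=2\bigl(1-\cos(b\xi)\sinc(\varepsilon\xi)\bigr)\ge c\min\{1,\varepsilon^2\xi^2\}.
\end{equation*}
For every $\eta\in[0,1]$, we have $s(z)=1$ on the support of $\nu$. Thus $\theta_\eta\le C\varepsilon^{-2}=Cm^2$. At $t=2\pi/b<1$ we have $\psi(t)\le\varepsilon^2t^2/3$, so $\theta_\eta\ge3m^2$.

The matrix $A_h$ is banded Toeplitz with symbol
\begin{equation*}
f(\xi)=\sum_{l\in\mathbb Z}\psi(\xi+2\pi l)\,\sinc^4(\xi/2+\pi l).
\end{equation*}
Since $\psi\le4$, the terms with $l\ne0$ contribute at most $Ct^4$ to $f(t)$. Therefore
\begin{equation}\label{6.2}
f(t)\le C(\varepsilon^2m^{-2}+m^{-4}).
\end{equation}
At $\xi=mt-2\pi$ we have $\cos(b\xi)=-1$ and $|\xi|\le14\pi/13$. Hence $\psi(\xi)\ge2$ and $\sinc(\xi/2)\ge1/2$, which gives $f(mt)\ge1/8$.

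Take $U_k=e^{ikt}$. As $n\to\infty$, the right side of \eqref{6.1} tends to $f(mt)/(m^2f(t))\ge cm^2$.
\end{proof}

\subsection{Comparison with the two-term preconditioner}\label{sec6.3}

Let $\widetilde B_h=K_h^{-1}+\beta\delta^2D_h^{-1}$, where $K_h$ is the Poisson stiffness matrix and $\beta=1/(2\|\rho\|_{L^1})$. This is the preconditioner of \cite{lnzz} with an exact Poisson solver. The following examples lie outside the hypotheses of \cite{lnzz}. In both, Theorem \ref{main} gives a bounded condition number, whereas $\widetilde B_h$ does not.

First, take $\Omega=(-1,1)$, $\rho=1$, $\delta\le1/4$, and the vertices $\pm1$ and $\pm\delta^2$. By symmetry, $(1,1)^T$ and $(1,-1)^T$ are eigenvectors of $A_h$, $K_h$ and $D_h$. Let $u_+$ and $u_-$ be the corresponding functions. The eigenvalues of $\widetilde B_h$ are at least $1/2$ and at most $2\delta^2$, respectively.

Since $u_+$ has slope at least $1$ on $(-1,-\delta^2)$, we have $a(u_+,u_+)\ge c$. Since $|u_-|\le1$ and $u_-$ has total variation $4$, we have $\|u_-(\cdot+z)-u_-\|^2\le8|z|$. Thus $a(u_-,u_-)\le8/\delta$. The preconditioned condition number is therefore at least $c/\delta$.

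Second, take the example of Proposition \ref{prop6.2} with $\varepsilon=1$, so that $\theta_\eta\le C$. Then $f(t)\le Cm^{-2}$ by \eqref{6.2}, while $f(t/2)\ge1$ because $\cos(bt/2)=-1$. Let $n$ be a multiple of $4m+1$. The vectors $(\sin kt)_k$ and $(\sin(kt/2))_k$ are eigenvectors of $\widetilde B_h$, and the second has the larger eigenvalue. Their Rayleigh quotients for $A_h$ tend to $f(t)$ and $f(t/2)$ as $n\to\infty$. For large $n$, the preconditioned condition number is thus at least $cm^2$, and this holds for every choice of $\beta\ge0$.

\section{Conclusions}\label{sec7}

In this paper, we have shown that the nonlocal stiffness matrix is spectrally equivalent to an explicit diagonally dominant matrix, with constant $C\Lambda_\eta^2\theta_\eta$. This extends mesh- and horizon-robust preconditioning from quasi-uniform meshes to meshes with arbitrary grading and aspect ratios under a maximum angle condition. It also covers all horizons, singular radial kernels, and anisotropic cell-averaged kernels resolved by the mesh.

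Each factor in the bound is optimal among diagonally dominant matrices. We do not know whether a different kind of preconditioner can remove these factors at nearly linear cost. In the limit $\delta\to0$, that question includes the Poisson problem on arbitrary simplicial meshes.

\end{document}
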